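# Minimum time stabilization of linear hyperbolic PDEs with arbitrary boundary actuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional linear hyperbolic systems with any number of inputs, acting at either boundary. If such a system is exactly controllable, then for every $T$ larger than its minimum control time, a static feedback and a bounded invertible transformation map it to uncoupled transport equations that vanish before time $T$. The in-domain couplings are arbitrary, the speeds may cross, and the transport times may be incommensurate. When any two speeds are either identical or different almost everywhere, we also determine the minimum time, by a min–max formula that extends Kalman's controllability index.

## I. Introduction

This paper shows that every exactly controllable system of one-dimensional linear hyperbolic PDEs can be brought to rest by static feedback in any time larger than its minimum control time. The number of inputs is arbitrary, and so is the way they enter the boundary conditions.

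Such systems describe canals, pipelines, road traffic and their networks [2]. Their controllability goes back to Russell [3], and was extended to quasilinear systems by Li and Rao [4]. When one boundary is fully actuated, the minimum time for exact controllability was found by Coron and Nguyen [5] and by Hu and Olive [6]; see the survey [7]. With fewer inputs, the minimum time is known for difference equations with commensurate delays [8], and there are controllability criteria for diagonal in-domain couplings [9].

For a fully actuated boundary, backstepping gives finite-time convergence [10]. Auriol and Di Meglio [1] lowered the convergence time to the sum of the slowest transport times in the two directions; see also [11]. This is optimal for the worst boundary coupling, but usually not for a given one. The feedbacks of [5] reach the minimum time of the given system if there is no in-domain coupling, or a single actuated equation. Controller forms are known for one input [12], and for a fully actuated boundary without in-domain coupling [13]. General invertible transformations give rapid exponential decay under spectral assumptions [14]. For arbitrary actuation, the closest result is that of Braun, Auriol and Brivadis [15]. They obtain exponential decay by dynamic feedback, assuming a Hautus condition and stability of the system without in-domain couplings.

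The paper [1] ends with two issues: minimum time control with fewer inputs, and whether stabilizable systems can be stabilized by backstepping. Our main contribution, Theorem 2, settles both for exactly controllable systems. Here backstepping is meant in the wide sense of [14], as a bounded invertible transformation to a target system. Theorem 3 then identifies the minimum time.

The approach is to describe the plant by a matrix function whose size is the number of inputs. A factorization of this function replaces the kernel equations. In finite dimension, controllability indices are known to be Wiener–Hopf indices [16]. In our setting diagonal factorizations cannot be expected, since they fail even for exponential polynomials [17].

The main difficulty is to obtain a triangular factorization with all exponents between $0$ and $T$. The upper bound gives the convergence time, and the lower bound makes the feedback static. We keep both bounds by adapting two tools from sampling theory: Beurling's weak limits [18], and the Fekete points of [19], [20].

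Section II states the problem. Section III introduces the target system and the factorization equation, which is solved in Section IV. Section V gives the control law. Section VI determines the minimum time, Section VII treats an example, and Section VIII discusses the limits of the results.

## II. Problem description

### A. System under consideration

Let $w=(u,v)\in\mathbb R^n\times\mathbb R^m$ and $N=n+m$. Set $w_{\rm in}=(u(t,0),v(t,1))$ and $w_{\rm out}=(u(t,1),v(t,0))$. We study

$$w_t+\Lambda(x)w_x=\Sigma(x)w,\qquad 0<x<1,\tag{1}$$

$$w_{\rm in}(t)=Qw_{\rm out}(t)+BU(t).\tag{2}$$

The matrix $\Lambda=\operatorname{diag}(\lambda_i)$ is Lipschitz on $[0,1]$, with $\lambda_i>0$ for $i\le n$ and $\lambda_i<0$ for $i>n$. The matrices $\Sigma\in L^\infty(0,1)^{N\times N}$ and $Q\in\mathbb R^{N\times N}$ are arbitrary, and $B\in\mathbb R^{N\times r}$ has rank $r\ge1$. This includes the system of [1], two-sided actuation and finite networks.

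The *age* $\theta_i(x)$ is the time that the $i$-th component takes to travel from its inflow end to $x$. We put

$$\tau_i=\int_0^1\frac{dx}{|\lambda_i(x)|},\qquad L=\tau_1+\dots+\tau_N,\qquad X=L^2(0,1)^N.$$

We use the standard well-posedness theory [2], [3]. For $w^0\in X$ and $U\in L^2_{\rm loc}$ there is a unique solution, continuous in $X$, with $L^2_{\rm loc}$ traces bounded uniformly in $x$. For compatible $H^1$ data the solution is continuous in $H^1$, and we call it *regular*. The generator for $U=0$ is denoted by $A$. The letters $c,C$ denote positive constants.

If $w^0=0$ and $t<\min\tau_i$, Duhamel's formula and comparison with the case $\Sigma=0$ give

$$\|w_{\rm out}\|_{L^2(0,t)}\le Ct\|U\|_{L^2(0,t)},\qquad \|w(t)\|\ge(c-Ct)\|U\|_{L^2(0,t)}.\tag{3}$$

### B. Control problem

Let $T_*$ be the infimum of the times in which (1)–(2) is exactly controllable in $X$ with $L^2$ controls.

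An *admissible feedback* is a bounded linear map $\mathcal K:H^1(0,1)^N\to\mathbb R^r$ such that regular open-loop solutions satisfy

$$\|\mathcal Kw\|_{L^2(0,t)}\le C\|w^0\|+\varepsilon(t)\|U\|_{L^2(0,t)},\qquad 0<t\le1,\tag{4}$$

where $\varepsilon(t)\to0$ as $t\to0$. Then $\mathcal Kw$ is defined for all solutions by density. The closed loop $U=\mathcal Kw$ has a unique solution, by contraction on successive time intervals. The usual backstepping laws, made of outflow values and integral terms, are admissible.

Given $T>T_*$, we look for an admissible feedback such that $w(t)=0$ for $t\ge T$. The next lemma shows that no control can achieve a time below $T_*$.

**Lemma 1.** *If $T_*<\infty$, then $\operatorname{rank}[Q\ B]=N$. Under this rank condition, null controllability and exact controllability in a given time are equivalent.*

*Proof.* Suppose that $\xi^\top[Q\ B]=0$ with $|\xi|=1$, so that $\xi^\top w_{\rm in}=0$. Write each component as a function of its age. Integration along the characteristics gives, for small $\delta$,

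$$\Big\|\sum_i\xi_iw_i(T,\cdot)\Big\|_{L^2(0,\delta)}\le C\delta\sup_{t\le T}\|w(t)\|.$$

By exact controllability, the state $w_i(T)=\xi_i\mathbf 1_{(0,\delta)}$ can be reached from $0$ with $\sup_t\|w(t)\|\le C\|w(T)\|$. This is a contradiction for small $\delta$.

If the rank is $N$, there is $Q_1$ such that $Q+BQ_1$ is invertible. After the change of input $U=Q_1w_{\rm out}+U'$, the free evolution is a group. The two notions of controllability then coincide. ∎

## III. Control design

In this section we assume $T_*<\infty$.

### A. Target system

The target consists of one transport equation for each input:

$$\ell_j\,\partial_t\alpha_j+\partial_x\alpha_j=0,\qquad \alpha_j(t,0)=0,\qquad j=1,\dots,r.\tag{5}$$

Its solutions on $(0,1)$ vanish for $t\ge\max\ell_j$.

### B. Frequency-domain model

By Lemma 1 and (3), we may assume that $Q$ is invertible. A limit *at $\pm\infty$* will always mean a limit as $\operatorname{Re}s\to\pm\infty$, uniform in $\operatorname{Im}s$. A function $f$ is *real* if $f(\bar s)=\overline{f(s)}$.

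Let $\Psi(s,x)$ solve $\Lambda\Psi_x=(\Sigma-s)\Psi$ with $\Psi(s,0)=I$. Put $L_-=\sum_{i>n}\tau_i$ and

$$\chi(s)=e^{-L_-s}\det(\Psi_{\rm in}-Q\Psi_{\rm out}).$$

The zeros of $\chi$ are the eigenvalues of $A$, counted with algebraic multiplicity [22]. We claim that $\chi$ is bounded on vertical strips and that

$$\chi\to c_+\ne0\ \text{ at }+\infty,\qquad e^{Ls}\chi\to c_-\neq0\ \text{ at }-\infty.\tag{6}$$

Indeed, the determinant is a linear combination of the minors of $\Psi(s,1)$, with coefficients depending only on $Q$. The minors of $\Psi(s,x)$, of all orders, solve a system $y'=(s\,d(x)+a(x))y$. Here $a$ is bounded and $d$ is diagonal, with entries $-\sum_{i\in I}1/\lambda_i$ for $I\subset\{1,\dots,N\}$. This gives the bound on strips.

The strictly largest entry of $d$ corresponds to $I=\{n+1,\dots,N\}$. Expand $y$ in iterated integrals of $a$ and multiply by $e^{-L_-s}$. By dominated convergence, the principal minor with this index tends to $\exp\int_0^1a_{II}$ at $+\infty$, and all the others tend to $0$. The argument at $-\infty$ is the same, with $I=\{1,\dots,n\}$. The coefficients of these two minors are $1$ and $\pm\det Q$, because $\chi=\det(I-Q\operatorname{diag}(e^{-\tau_is}))$ when $\Sigma=0$. This proves (6).

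Replacing $w$ by $e^{-\sigma t}w$ preserves admissibility, and its effect on (5) is undone by multiplying $\alpha_j$ by $e^{-\sigma\ell_jx}$. Taking $\sigma$ large, we may therefore assume

$$\|e^{tA}\|\le Ce^{-3t}\quad(t\ge0),\qquad |\chi(s)|\ge c\quad(\operatorname{Re}s\ge-2).\tag{7}$$

We complexify the spaces and identify $U\in L^2=L^2(\mathbb R)^r$ with its Laplace transform on $i\mathbb R$. The functions supported in $\pm t\ge0$ form the Hardy space $L^2_\pm$ of the half-plane $\pm\operatorname{Re}s>0$. Let $\Phi U$ be the state at time $0$ produced by $U$, starting from rest at $t=-\infty$. The map $\Phi:L^2\to X$ is bounded and onto, and the state at time $t$ is $\Phi e^{ts}U$.

**Lemma 2.** *There is a real $r\times r$ function $\Theta$, bounded and holomorphic on $\operatorname{Re}s<1$ and unitary on $i\mathbb R$, such that*

$$\ker\Phi=L^2_+\oplus\Theta L^2_-.\tag{8}$$

*Its inverse is bounded on $|\operatorname{Re}s|<1$. The function $e^{Ls}\chi/\det\Theta$ and its inverse are bounded and holomorphic on $\operatorname{Re}s<1$.*

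*Proof.* For $t\ge0$, let $R_t$ be multiplication by $e^{ts}$ on $L^2_-$. Since $\Phi R_t=e^{tA}\Phi$, the space $\mathcal M=L^2_-\cap\ker\Phi$ is invariant under $R_t$. By the Beurling–Lax theorem [21], $\mathcal M$ is the range of multiplication by an $r\times r'$ inner function $\Theta$ of the left half-plane, with $r'\le r$. Since $\mathcal M$ is invariant under conjugation, $\Theta$ can be chosen real.

The restriction of $R_t^*$ to $\mathcal M^\perp$ is similar to $e^{tA^*}$ through $\Phi^*$. Let $k$ be the normalized reproducing kernel of $L^2_-$ at a point $a$, in a unit direction $\xi$. Then $R_t^*k=e^{t\bar a}k$, and the projection of $k$ on $\mathcal M$ has norm $\delta=|\Theta(a)^*\xi|$. From (7) and the invertibility of $e^{A}$ we obtain

$$e^{t\operatorname{Re}a}\le Ce^{-3t}+\delta,\qquad c(1-\delta)\le e^{\operatorname{Re}a}+\delta.$$

Thus $\delta$ is bounded below outside some strip $-\sigma_1<\operatorname{Re}a<-2$. Hence $r'=r$, and $\Theta^{-1}$ is bounded outside that strip. The formula $\Theta(s)=(\Theta(-\bar s)^*)^{-1}$ continues $\Theta$ across the axis.

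In the left half-plane, both $\det\Theta$ and $e^{Ls}\chi$ are bounded, and bounded below outside such a strip. Each is therefore a Blaschke product times a bounded function with bounded inverse. It remains to compare their zeros.

On $X\simeq L^2_-/\Theta L^2_-$, the operator $(1-A)^{-1}$ is multiplication by $1/(1-s)$. The algebraic multiplicity of an eigenvalue $a$ is thus the codimension of

$$\Theta L^2_-+\Big(\frac{s-a}{1-s}\Big)^qL^2_-$$

for large $q$. By the local Smith form, this is the order of $\det\Theta$ at $a$. The two Blaschke products therefore agree. On $0\le\operatorname{Re}s<1$, the last claim follows from (7). ∎

### C. The factorization equation

Fix $0<h\le1$. Let $\Pi_\pm=\{\pm\operatorname{Re}s>-h\}$ and $\mathbb S=\Pi_+\cap\Pi_-$. We write $H^\infty_\pm$ for the bounded holomorphic functions on $\Pi_\pm$, with scalar, vector or matrix values.

- A *symbol* is an element $G$ of $GL_r(H^\infty(\mathbb S))$.
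- A *section* of $G$ is a pair $z=(z_+,z_-)$ of vectors $z_\pm\in H^\infty_\pm$ with $z_-=Gz_+$ on $\mathbb S$. Its norm $\|z\|=\max\|z_\pm\|_\infty$ is equivalent to $\sup_{i\mathbb R}|z_+|$. We write $z(a)$ for $z_+(a)$ if $\operatorname{Re}a\ge0$, and for $z_-(a)$ otherwise.
- A *weak limit* of $G$ is a locally uniform limit of translates $G(\cdot+i\omega_k)$ with $|\omega_k|\to\infty$.
- We write $F\sim G$ if $F=G_-GG_+$, where $G_\pm\in GL_r(H^\infty_\pm)$ are real and $G_+$ has a limit at $+\infty$.

The *indices* of $G$ are

$$\kappa_-(G)=\inf\{t:\ \text{some weak limit of }e^{ts}G\text{ has a nonzero section}\},\qquad \kappa_+(G)=-\kappa_-(G^{-\top}).$$

A section over a vertical substrip extends through the relation $z_-=Gz_+$. The indices thus do not depend on the strip, and we shall decrease $h$ finitely many times without further mention.

The indices are invariant under $\sim$, by Montel's theorem. By Liouville's theorem, the scalar symbol $e^{ts}$ has a nonzero section exactly when $t\ge0$. We have

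$$\kappa_\pm(e^{-as})=a,\qquad \kappa_\pm(e^{ts}G)=\kappa_\pm(G)-t.$$

If $G=\begin{pmatrix}G_1&*\\0&G_2\end{pmatrix}$, inspection of the two blocks of a section gives

$$\min_j\kappa_-(G_j)\le\kappa_-(G)\le\kappa_-(G_1),\qquad \kappa_+(G_2)\le\kappa_+(G).\tag{9}$$

For $\epsilon>0$, let $\psi(s)=\big(\sinh(\epsilon s/4)/(\epsilon s/4)\big)^2$. The *peak* at $a$ is the section $p^a_\pm=e^{\mp\epsilon s/2}\psi(s-a)$ of $e^{\epsilon s}$. It satisfies $|p^a_\pm(s)|\le C/(1+|s-a|^2)$, uniformly for $a$ in a vertical strip. Multiplication by a peak turns a section of $G$ into a decaying section of $e^{\epsilon s}G$.

**Lemma 3.** *The real symbol $G=\Theta^{-1}$ satisfies $\det G\sim e^{-Ls}$, $\kappa_-(G)>0$ and $\kappa_+(G)\le T_*$.*

*Proof.* The first claim follows from Lemma 2, (6) and (7). For the other two, suppose that a symbol $F$ satisfies

$$\|z_+\|_2\le C\|z_--Fz_+\|_2\qquad\text{for all }z_\pm\in L^2_\pm.\tag{10}$$

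Its weak limits satisfy the same inequality, by dominated convergence. Multiplying by a peak, we see that no weak limit of $e^{-\epsilon s}F$ has a nonzero section. Hence $\kappa_-(F)\ge0$.

Let $\delta>0$ be small and $f=e^{\delta s}z_+-\Theta z_-$. The signal $e^{\delta s}z_+$ vanishes for $t<-\delta$ and equals $f$ for $t>0$. By (3), its norm on $(-\delta,0)$ is at most $C\|\Phi f\|$. Thus (10) holds for $e^{\delta s}G$, and $\kappa_-(G)\ge\delta$.

If $T>T_*$, then $L^2=e^{Ts}L^2_++\Theta L^2_-$, and the decomposition can be chosen with bounded norms. For the bilinear form $\int_{i\mathbb R}f^\top g$, the annihilators of these two spaces are $e^{-Ts}L^2_+$ and $G^\top L^2_-$. By duality,

$$\|z_+\|_2\le C\|G^\top z_--e^{-Ts}z_+\|_2.$$

This is (10) for $e^{-Ts}G^{-\top}$, so $\kappa_+(G)\le T$. ∎

The following theorem plays the part of the well-posedness of the kernel equations.

**Theorem 1.** *Let $L,T>0$, and let $G$ be a real symbol with $\det G\sim e^{-Ls}$, $\kappa_-(G)>0$ and $\kappa_+(G)<T$. There are $\ell_1,\dots,\ell_r\in(0,T)$ with sum $L$, and real matrices $G_+\in GL_r(H^\infty_+)$ and $G_-,M\in GL_r(H^\infty_-)$, such that $G_+\to I$ at $+\infty$ and*

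$$G_-GG_+=DM,\qquad D=\operatorname{diag}(e^{-\ell_js}).\tag{11}$$

## IV. Solvability of the factorization equation

### A. Existence of sections

**Lemma 4.** *If $\kappa_-(G)>0$, then $G$ has no nonzero section, and for all $z_\pm\in H^\infty_\pm$,*

$$\sup_{i\mathbb R}|z_+|\le C\sup_{|\operatorname{Re}s|\le h/2}|z_--Gz_+|.$$

*Proof.* Let $0<\epsilon<\kappa_-(G)$, and suppose that $z$ is a nonzero section of $G$. The pairs $(e^{-ts}z_+,e^{(\epsilon-t)s}z_-)$, for $0\le t\le\epsilon$, span an infinite-dimensional space of sections of $e^{\epsilon s}G$. Choose in it sections $z^k$ of norm one that vanish to order $k$ at $0$. They tend to zero locally uniformly, so $|z^k_+(i\omega_k)|\ge c$ for some $|\omega_k|\to\infty$. Translating by $i\omega_k$ and applying Montel's theorem gives a nonzero section of a weak limit of $e^{\epsilon s}G$. This is a contradiction.

If the estimate fails, there are pairs with left-hand side $1$ and right-hand side tending to $0$. By the maximum principle and the approximate relation $z_-\approx Gz_+$, they are uniformly bounded on $\pm\operatorname{Re}s\ge-h/2$. The same translation argument gives a nonzero section of a translate or of a weak limit of $G$. Both are excluded. ∎

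**Lemma 5.** *If $\kappa_+(G)<0$, every vector $g\in H^\infty(\mathbb S)$ can be written as $g=y_+-G^{-1}y_-$, with $y_\pm\in H^\infty_\pm$ and $|y_\pm(s)|\le C\|g\|_\infty/(1+|\operatorname{Re}s|)$.*

*Proof.* Choose $\epsilon\in(0,1)$ such that $F=e^{-\epsilon s}G$ has $\kappa_+(F)<0$. Fix $k\in\mathbb Z$ and put $f=e^{\epsilon s/2}\psi(s-ik)g$. Cauchy integrals split $f$ as $f_++f_-$, with $f_\pm\in H^\infty_\pm$ of norm at most $C\|g\|_\infty$.

For strictly proper rational vectors $v_\pm\in H^\infty_\pm$, consider the linear form

$$v_--F^{-\top}v_+\ \longmapsto\ \frac1{2\pi i}\int_{i\mathbb R}v_+^\top f\,ds.$$

By Lemma 4 applied to $F^{-\top}$, it is well defined and bounded for the supremum norm on $|\operatorname{Re}s|\le h/2$. By the Hahn–Banach theorem, it is represented by a vector measure $\mu$ on that strip, of mass at most $C\|g\|_\infty$.

Write $\mathcal C\mu(\zeta)=\int(\zeta-s)^{-1}d\mu(s)$. Testing with $v_\pm=\xi/(\zeta-s)$ and continuing analytically gives

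$$\mathcal C\mu=0\quad(\operatorname{Re}\zeta>h/2),\qquad \mathcal C(F^{-1}\mu)=f_-\quad(\operatorname{Re}\zeta<-h/2).$$

The function

$$q(\zeta)=\int\frac{F^{-1}(s)-F^{-1}(\zeta)}{\zeta-s}\,d\mu(s)$$

is bounded and holomorphic on $\mathbb S$. It equals $\mathcal C(F^{-1}\mu)$ for $\operatorname{Re}\zeta>h/2$, and $f_--F^{-1}\mathcal C\mu$ for $\operatorname{Re}\zeta<-h/2$. Therefore $y^k_+=q+f_+$ and $y^k_-=F(q-f_-)$ extend to elements of $H^\infty_\pm$, of norm at most $C\|g\|_\infty$. They satisfy $f=y^k_+-F^{-1}y^k_-$.

By Poisson summation, $\sum_k\psi(s-ik)^2$ is a positive constant $\gamma$. The functions $y_\pm=\gamma^{-1}\sum_kp^{ik}_\pm y^k_\pm$ have the required properties. ∎

When $G$ and $g$ are real, averaging with the conjugate solution gives real $y_\pm$.

**Lemma 6.** *Let $\mathbf e_j$ denote the standard basis vectors.*

(a) *If $G$ is real and $\kappa_+(G)<0$, then for each $j$ there is a real section with $z_\pm\to\mathbf e_j$ at $\pm\infty$.*

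(b) *If $\kappa_+(G)<0$, $|\operatorname{Re}a|\le R$ and $\xi\in\mathbb C^r$, there is a section with $z(a)=\xi$ and $|z_\pm(s)|\le C_R|\xi|/(1+|s-a|^2)$.*

(c) *If for all $a\in i\mathbb R$ and all $\xi$ there is a section with $z(a)=\xi$ and $\|z\|\le C|\xi|$, then $\kappa_+(G)\le0$.*

*Proof.* (a) Apply Lemma 5 to $g=\mathbf e_j-G^{-1}\mathbf e_j$, and take $z_\pm=\mathbf e_j-y_\pm$.

(b) Suppose that $\operatorname{Re}a\ge0$; the other case is symmetric. For small $\epsilon$, apply Lemma 5 to $e^{-2\epsilon s}G$ on the substrip $-h<\operatorname{Re}s<-h/2$, with $g=\xi/(s-a)$. Then multiply the pair $\big(\xi-(s-a)y_+,\,-(s-a)y_-\big)$ by $e^{\epsilon a}(p^a)^2$.

(c) The hypothesis passes to every weak limit $G'$. Let $v$ be a section of $e^{ts}G'^{-\top}$ with $t<0$. For each section $z$ of $G'$, the product $v^\top z$ is a section of $e^{ts}$, and so is zero. Hence $v=0$. ∎

### B. Sections without zeros

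A set is *sparse* if it lies in a vertical strip and has a bounded number of points in each unit square. We use the following consequence of the theorems of Montel and Hurwitz.

**(Z)** Let $d\in H^\infty_\pm$ be a scalar function tending to $1$ at $\pm\infty$. Its zeros in $\pm\operatorname{Re}s\ge-h/2$ form a sparse set. If a vector $g\in H^\infty_\pm$ satisfies $|g|\ge c|d|$ and is bounded below on this set, then it is bounded below on $\pm\operatorname{Re}s\ge-h/4$.

Indeed, no limit of vertical translates of $d$ is identically zero. So the zeros are sparse, and $d$ can be small only near them. Moreover $g$ is Lipschitz there. For real functions it is enough to consider the zeros with $\operatorname{Im}s\ge0$.

**Lemma 7.** *Let $G$ be real with $\kappa_+(G)<0$, and let $\mathcal Z\subset\{\operatorname{Im}s\ge0\}$ be sparse. For $a\in\mathcal Z$, let vectors $c_a$ and matrices $M_a$ satisfy $|M_a|\le C$ and $|c_a|+|M_a|\ge c$. There are real sections $y$, of arbitrarily small norm and tending to $0$ at $\pm\infty$, such that*

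$$\inf_{a\in\mathcal Z}|c_a+M_ay(a)|>0.$$

*Proof.* The points where $|c_a|\ge c/2$ need no correction when $y$ is small. We may thus assume $|M_a|\ge c/2$.

Lemma 6(b) gives a decaying section $z$ with $|M_az(a)|=2$. Write $z=z'+iz''$ with $z',z''$ real. One of these two sections, which we call $y^a$, satisfies $|M_ay^a(a)|\ge1$. It also satisfies $|y^a_\pm(s)|\le C/(1+|s-a|^2)$ for $\operatorname{Im}s\ge0$.

Split $\mathcal Z$ into finitely many subsets, each so widely spaced that $\sum_{a'\ne a}|M_ay^{a'}(a)|\le1/2$ within it. On the first subset, choose signs such that $|c_a\pm\delta M_ay^a(a)|\ge\delta$. The section $y=\delta\sum\pm y^a$ then gives the lower bound $\delta/2$ on that subset. Update all the $c_a$, treat the next subset with a much smaller $\delta$, and continue. ∎

Call a section *unimodular* if it is real, $\inf|z_\pm|>0$, and $z_\pm\to\mathbf e_1$ at $\pm\infty$.

**Lemma 8.** *Let $G$ be real, with $r\ge2$ and $\kappa_+(G)<0$. Let $\Omega\subset\{\operatorname{Re}s\ge0\}$ be sparse and invariant under conjugation. Then $G$ has a unimodular section with $\inf_\Omega|z_{+,1}|>0$.*

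*Proof.* Let $\epsilon$ be small. By Lemma 6(a), take a real section $z$ of $G$ tending to $\mathbf e_1$, and a real section $y$ of $e^{-\epsilon s}G$ tending to $\mathbf e_2$. By Lemma 7, we can perturb $y$ so that it is bounded below on the zeros of $z_{\pm,1}$ considered in (Z). Then (Z) gives $|z(s)|+|y(s)|\ge c$ everywhere.

The minors $d_\pm=z_{\pm,1}y_{\pm,2}-z_{\pm,2}y_{\pm,1}$ tend to $1$. Apply Lemma 7 to the scalar symbol $e^{\epsilon s}$ at their zeros, with $c_a=z(a)$ and $M_a=y(a)$. This gives $f$ such that the section $z+fy$ of $G$ is bounded below on those zeros. Replacing $z$ by $z+fy$ does not change $d_\pm$, so $|z_\pm+f_\pm y_\pm|\ge c|d_\pm|$. By (Z), $z+fy$ is unimodular.

A last small perturbation, given by Lemma 7 with $M_a=\mathbf e_1^\top$, yields the condition on $\Omega$. ∎

**Lemma 9.** *If $z$ is unimodular and $r\ge2$, then $z_\pm$ is the first column of a real matrix $Z_\pm\in GL_r(H^\infty_\pm)$ that tends to $I$ at $\pm\infty$.*

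*Proof.* We reduce $g=z_\pm$ to $\mathbf e_1$ by invertible real row operations that tend to $I$.

If $r\ge3$, apply Lemma 7 to the symbol $e^sI_{r-2}$ at the zeros of $g_1$. With (Z), this gives functions $f_j\to0$ such that $(g_1,\,g_2+\sum_{j\ge3}f_jg_j)$ is bounded below. We may thus assume that $(g_1,g_2)$ is bounded below.

Carleson's corona theorem [23] gives $k_1,k_2\in H^\infty_\pm$ with $k_1g_1+k_2g_2=1$, and they can be taken real. Replace them by $1+(1-g_1)k_1$ and $(1-g_1)k_2$. The identity still holds, and now $k_1\to1$ and $k_2\to0$. The matrix $\begin{pmatrix}k_1&k_2\\-g_2&g_1\end{pmatrix}$ has determinant $1$ and maps $(g_1,g_2)$ to $(1,0)$. Finally, subtract $g_j$ times the first row from row $j$, for $j\ge3$. ∎

Say that $G$ *has type* $(a_1,\dots,a_r)$ if it is equivalent to an upper triangular symbol with diagonal entries $e^{-a_js}$. A symbol may have many types. The next lemma is an analogue of Heymann's reduction to one input [24].

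**Lemma 10.** *If $G$ is real, $\det G\sim e^{-Ls}$ and $\eta<\kappa_-(G)$, then $G$ has type $(L-(r-1)\eta,\eta,\dots,\eta)$.*

*Proof.* This is clear for $r=1$. For $r\ge2$, apply Lemmas 8 and 9 to $e^{-\eta s}G^{-\top}$. They show that $G^{-\top}$ is equivalent to a symbol with first column $e^{\eta s}\mathbf e_1$. Taking inverse transposes and permuting the coordinates gives

$$G\sim\begin{pmatrix}G_1&*\\0&e^{-\eta s}\end{pmatrix}.$$

By (9), $\kappa_-(G_1)>\eta$, and we conclude by induction. ∎

### C. Selection of interpolation conditions

The first exponent in Lemma 10 is close to $L$, which is too large in general. To lower it, we impose just enough vanishing conditions on sections to balance the symbol.

For $\vartheta>0$, let $\Omega=2+(2\pi i/\vartheta)\mathbb Z$. The Blaschke product of the half-plane $\operatorname{Re}s>-1$ with these zeros is

$$b(s)=e^{-3\vartheta}\,\frac{1-e^{-\vartheta(s-2)}}{1-e^{-\vartheta(s+4)}}.$$

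The numerator equals $e^{-\vartheta s}(e^{\vartheta s}-e^{2\vartheta})$, so $b\sim e^{-\vartheta s}$.

Let $J=\Omega\times\{2,\dots,r\}$. For $\sigma=(a,j)\in J$, write $z(\sigma)=z_{+,j}(a)$. For $S\subset J$, let

$$P_S=\operatorname{diag}(1,b_2,\dots,b_r),$$

where $b_j$ is the subproduct of $b$ with zeros $\{a:(a,j)\in S\}$. If $S$ is invariant under conjugation, we take $P_S$ real.

We have $|b|\le|b_j|\le1$, and $b$ is bounded below away from $\Omega$. Hence $y\mapsto(P_Sy_+,y_-)$ identifies the sections of $FP_S$ with the sections of $F$ that vanish on $S$, with equivalent norms.

**Lemma 11.** *Let $F$ be a real symbol with $\kappa_+(F)<0<\kappa_-(FP_J)$. There is a set $S\subset J$, invariant under conjugation, such that*

$$\kappa_+(FP_S)\le0\le\kappa_-(FP_S).$$

*Proof. Step 1: sampling.* The sections of $F$ satisfy $\|z\|\le C\sup_J|z(\sigma)|$. Otherwise, take sections of norm one whose values on $J$ tend to zero uniformly. Translate them by suitable multiples of $2\pi i/\vartheta$ and pass to the limit. This gives a nonzero section of a translate or a weak limit of $FP_J$, contrary to the hypothesis and Lemma 4.

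*Step 2: Fekete points.* Let $\mathcal V$ be the space of sections of $F$ whose values on $J$ are summable, with the norm of $\ell^1(J)$. Choose increasing finite-dimensional subspaces $\mathcal V_k$ with dense union.

Choose $S_k\subset J$, with $\dim\mathcal V_k$ elements, maximizing the modulus of the determinant of the values of a basis of $\mathcal V_k$. The maximum is attained because these values tend to zero at infinity. By Cramer's rule, the corresponding Lagrange sections are bounded by $1$ on $J$. By Step 1, their norms as sections are at most $C$. Thus $\|z\|\le C\sum_{S_k}|z(\sigma)|$ on $\mathcal V_k$.

Along a subsequence, the indicator functions of $S_k$ converge pointwise to that of a set $S$, and the Lagrange sections converge locally uniformly. We obtain sections $l_\sigma$ such that

$$\|l_\sigma\|\le C,\qquad l_\sigma(\sigma')=\delta_{\sigma\sigma'}\qquad(\sigma,\sigma'\in S).$$

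Dominated convergence and density also give

$$\|z\|\le C\sum_{\sigma\in S}|z(\sigma)|\qquad(z\in\mathcal V).\tag{12}$$

*Step 3: the upper index.* Let $a\in i\mathbb R$ and $\xi\in\mathbb C^r$. Take the section $z$ of $F$ given by Lemma 6(b), so that $\sum_J|z(\sigma)|\le C|\xi|$. Let $f$ be the section of $e^{\epsilon s}$ with $f_+=1-e^{-\epsilon(s-a)}$. It vanishes at $a$ and is bounded below on $\Omega$. Then

$$(z_+,e^{\epsilon s}z_-)-f\sum_{\sigma=(a',j)\in S}\frac{z(\sigma)}{f_+(a')}\,l_\sigma$$

is a section of $e^{\epsilon s}F$. It vanishes on $S$, equals $\xi$ at $a$, and has norm at most $C_\epsilon|\xi|$. By Lemma 6(c), $\kappa_+(FP_S)\le\epsilon$ for every $\epsilon>0$.

*Step 4: the lower index.* Suppose that $\kappa_-(FP_S)<0$. For small $\epsilon$, some weak limit of $e^{-2\epsilon s}FP_S$ has a nonzero section, and $\kappa_+(e^{-\epsilon s}F)<0$. After multiplying by a peak, we have translates $F_k\to F'$ and $P_k\to P'$ of $F$ and $P_S$, and a nonzero section $y$ of $e^{-\epsilon s}F'P'$ that tends to $0$ as $|s|\to\infty$. Consequently

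$$P_ky_+-e^{\epsilon s}F_k^{-1}y_-\to0\quad\text{uniformly on }|\operatorname{Re}s|<h/2.$$

The constant in Lemma 5 is invariant under translation. So a correction of norm $o(1)$ turns $(P_ky_+,y_-)$ into a section of $e^{-\epsilon s}F_k$. Its values on the translate of $S$ are uniformly $o(1)$.

Multiply this section by $p^0$. We obtain sections of $F_k$ with summable values, whose sum over the translate of $S$ tends to zero. Their minus components tend to $p^0_-y_-\ne0$. This contradicts (12).

*Step 5: symmetry.* Keep the part of $S$ with $\operatorname{Im}a\ge0$ and add its conjugate. A subproduct of $b$ with zeros in the lower half-plane has modulus tending to $1$ as $\operatorname{Im}s\to+\infty$ in $\mathbb S$. The weak limits of $FP_S$ in that direction therefore change only by constant unitary factors. Since the new symbol is real, its weak limits in the opposite direction are their conjugates. Both inequalities are preserved. ∎

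### D. Induction on the size of the symbol

**Lemma 12.** *Under the assumptions of Theorem 1, $G$ has a type with $T\ge a_1\ge\dots\ge a_r>0$ and $\sum a_j=L$.*

*Proof.* If $L\le T$, apply Lemma 10 with a small $\eta>0$. This covers $r=1$, where $L=\kappa_+(G)$.

Now let $L>T$, so that $r\ge2$. Choose $\epsilon>0$ such that

$$3\epsilon<\min(\kappa_-(G),T),\qquad \kappa_+(G)<T-\epsilon,\qquad L-3(r-1)\epsilon>T.$$

Replace $G$ by the triangular symbol of Lemma 10 with $\eta=3\epsilon$. Take $\vartheta=T-3\epsilon$ and $F=e^{2\epsilon s}G/b$. Since $F\sim e^{(T-\epsilon)s}G$, we have $\kappa_+(F)<0$. The symbol

$$FP_J=e^{2\epsilon s}G\operatorname{diag}(1/b,1,\dots,1)$$

is triangular, and its diagonal entries have positive indices. By (9), $\kappa_-(FP_J)>0$. Let $S$ be given by Lemma 11.

By Lemma 8, the symbol $e^{\epsilon s}FP_S$ has a unimodular section $\beta$ with $\inf_\Omega|\beta_{+,1}|>0$. Then $z=(P_S\beta_+,\beta_-)$ is a unimodular section of $e^{\epsilon s}F$. Indeed, its first component is bounded below near $\Omega$, and $P_S^{-1}$ is bounded elsewhere. With $Z_\pm$ from Lemma 9,

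$$Z_-^{-1}GZ_+=\begin{pmatrix}e^{-3\epsilon s}b&*\\0&G_2\end{pmatrix},\qquad e^{-3\epsilon s}b\sim e^{-Ts}.\tag{13}$$

Thus $\det G_2\sim e^{-(L-T)s}$, and $\kappa_+(G_2)<T$ by (9). It remains to prove that $\kappa_-(G_2)>0$.

Let $\delta=\epsilon/4$. By Lemma 11, the symbol $e^{\delta s}(FP_S)^{-\top}$ has $\kappa_+<0$. Take $a\in i\mathbb R$ and $\xi$ with $\xi^\top\beta(a)=0$. Lemma 6(b) gives sections $v,v'$ of this symbol with

$$v(a)^\top\beta(a)=1,\qquad v'(a)=\xi,\qquad \|v\|\le C,\qquad \|v'\|\le C|\xi|.$$

Set $v''=(v^\top\beta)v'-(v'^\top\beta)v$. This is a section of

$$e^{(2\delta+\epsilon)s}(FP_S)^{-\top}=e^{-\epsilon s/2}\,G^{-\top}\,bP_S^{-1},$$

with $v''^\top\beta=0$ and $v''(a)=\xi$. Since $bP_S^{-1}\in H^\infty_+$, the pair $y=(bP_S^{-1}v''_+,v''_-)$ is a section of $e^{-\epsilon s/2}G^{-\top}$. It satisfies $y^\top z=0$, and $y(a)$ can be any vector that annihilates $z(a)$.

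The first component of $Z_\pm^\top y_\pm$ is therefore zero. By (13), the other components form a section of $e^{-\epsilon s/2}G_2^{-\top}$. Its value at $a$ is arbitrary, and its norm is at most a constant times the size of that value. Lemma 6(c) gives $\kappa_-(G_2)\ge\epsilon/2$.

The induction hypothesis now applies to $G_2$, and we take $a_1=T$. ∎

### E. Proof of Theorem 1

Apply Lemma 12 with a slightly smaller $T$. Then $G\sim D_0Y$, where $D_0=\operatorname{diag}(e^{-a_js})$, $T>a_1\ge\dots\ge a_r>0$, and $Y$ is upper triangular with unit diagonal. Let $\epsilon>0$ be small, and put

$$\rho_j=\tfrac{r+1}2-j,\qquad W=\operatorname{diag}(e^{-\epsilon\rho_js}).$$

By Lemma 5, each real function in $H^\infty(\mathbb S)$ has the form $y_+-e^{-\epsilon s}y_-$, with $y_\pm$ real and $y_+\to0$. Perform column operations on $Y$, working upwards in each column. In this way we may assume $Y_{ij}\in e^{-\epsilon s}H^\infty_-$ for $i<j$. Then $Y'=W^{-1}YW$ has entries $e^{\epsilon(j-i)s}Y_{ij}\in H^\infty_-$. After conjugation by a constant diagonal matrix, $Y'$ is as close to $I$ as we wish.

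Choose a constant real matrix $R$, with $R_{ij}=0$ for $i+j>r+1$, whose leading principal minors are all nonzero. This is possible because each such minor is a nonzero polynomial in the free entries. The matrix $WRW$ has entries $R_{ij}e^{-\epsilon(r+1-i-j)s}$ and constant determinant. It thus belongs to $GL_r(H^\infty_+)$ and has a limit at $+\infty$.

Since $Y'R$ is close to $R$, Gaussian elimination gives $Y'R=F_lF_u$, with lower and upper triangular factors in $GL_r(H^\infty_-)$. Therefore

$$D_0Y\,WRW=\big[(D_0W)F_l(D_0W)^{-1}\big]\;D_0W^2\;\big[W^{-1}F_uW\big].$$

The sequences $a_j+\epsilon\rho_j$ and $\rho_j$ are decreasing. So both conjugations multiply the nonzero entries by factors $e^{ts}$ with $t\ge0$, and both brackets lie in $GL_r(H^\infty_-)$.

This is (11), with $\ell_j=a_j+2\epsilon\rho_j\in(0,T)$. A constant right factor, absorbed in $M$, makes the limit of $G_+$ equal to $I$. ∎

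## V. Control law and main results

**Theorem 2.** *Assume that (1)–(2) is exactly controllable in some time, and let $T>T_*$. There are numbers $\ell_1,\dots,\ell_r\in(0,T)$ with sum $L$, an admissible feedback $\mathcal K$, and a bounded invertible operator $\mathcal T:X\to L^2(0,1)^r$ with the following property. For every $w^0\in X$, the solution of (1)–(2) with*

$$U(t)=\mathcal Kw(t)$$

*is mapped by $\mathcal T$ to a solution of (5). In particular, $\|w(t)\|\le C\|w^0\|$ for all $t\geq 0$, and $w(t)=0$ for $t\ge T$.*

*Proof.* Apply Theorem 1 to $G=\Theta^{-1}$, and introduce the new input $V=G_+^{-1}U$. By (8) and (11),

$$\ker(\Phi G_+)=L^2_+\oplus M^{-1}D^{-1}L^2_-.\tag{14}$$

*The transformation.* For $V\in L^2_-$, set

$$(\mathcal T\,\Phi G_+V)_j(x)=(MV)_j(-\ell_jx),\qquad 0<x<1,$$

where $MV$ is read as a function of time. The operator $M$ is an automorphism of $L^2_-$. The space $D^{-1}L^2_-$ consists of the signals whose $j$-th component vanishes for $t>-\ell_j$. By (14), $\mathcal T$ is well defined, bounded and bijective.

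*The feedback.* Let

$$X_1=\{w\in H^1(0,1)^N:\ w_{\rm in}-Qw_{\rm out}\in\operatorname{ran}B\}.$$

Define $\mathcal U$ on $X_1$ by $B\,\mathcal Uw=w_{\rm in}-Qw_{\rm out}$, and let $\mathcal A=-\Lambda\partial_x+\Sigma$. The map $\Phi$ sends $H^1(\mathbb R)^r$ boundedly into $X_1$, with $\mathcal A\Phi U=\Phi U'$ and $\mathcal U\Phi U=U(0)$.

This map is onto. Given $w\in X_1$, choose $f\in L^2_-$ with $\Phi f=(1-\mathcal A)w$. Solve $U-U'=f$ on $t<0$ with $U(0)=\mathcal Uw$, and extend $U$ to an element of $H^1(\mathbb R)^r$. Then $\Phi U-w\in\ker(1-A)=\{0\}$.

Multiplication by $G_+$ is an automorphism of $H^1(\mathbb R)^r$. If $V\in H^1(\mathbb R)^r$ and $\Phi G_+V=0$, then (14) shows that $V$ vanishes on $(-\min\ell_j,0)$. As $\min\ell_j>0$, we get $V(0)=0$. By the open mapping theorem, there is a bounded map $\mathcal F$ on $X_1$ such that $\mathcal F\Phi G_+V=V(0)$.

Put $\mathcal K=\mathcal U-\mathcal F$, and extend it boundedly to $H^1(0,1)^N$. All these maps are real. By time invariance, every $U\in H^1(\mathbb R)^r$ satisfies

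$$\mathcal Kw(t)=U(t)-V(t).\tag{15}$$

*Admissibility.* By the surjectivity just proved, every regular solution on $[0,1]$ comes from such an input. For $t>0$, (15) reads

$$\mathcal Kw=(I-G_+^{-1})(\mathbf 1_{t>0}U)-\mathbf 1_{t>0}\,G_+^{-1}(\mathbf 1_{t<0}U).$$

The last term vanishes when $\Phi U=0$, because $G_+^{-1}\Theta L^2_-\subset L^2_-$. Its norm is therefore at most $C\|w^0\|$. The operator in the first term is causal, and its norm on $L^2(0,t)$ is at most

$$e\cdot\sup_{\operatorname{Re}s=1/t}|I-G_+^{-1}(s)|.$$

This tends to $0$ with $t$, which proves (4). By density, (15) holds on $t>0$ for all $U\in L^2$.

*The closed loop.* Given $w^0$, choose $V\in L^2_-$ with $\Phi G_+V=w^0$. By (15), the input $U=G_+V$ satisfies $U=\mathcal Kw$ for $t>0$. So the closed-loop solution is $w(t)=\Phi G_+e^{ts}V$, and

$$(\mathcal Tw(t))_j(x)=(MV)_j(t-\ell_jx).$$

Since $MV$ vanishes for positive times, this solves (5). ∎

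Together with Lemma 1, the theorem gives the following equivalence.

**Corollary 1.** *Assume that $\operatorname{rank}[Q\ B]=N$. Then each of the following properties holds for all $T>T_*$ and fails for all $T<T_*$:*

1. *the system is null controllable in time $T$;*
2. *an admissible feedback brings every solution to zero at time $T$;*
3. *an admissible feedback and a bounded invertible transformation map the system to (5), with $\max\ell_j\le T$.*

## VI. Determination of the minimum time

In this section we assume that any two speeds are either identical or different almost everywhere.

### A. The principal system

Let $\Sigma^0$ consist of the entries $\Sigma_{ij}$ for which $\lambda_i\equiv\lambda_j$. Let $E$ be the block diagonal solution of $\Lambda E'=\Sigma^0E$ whose blocks equal the identity at their inflow ends. Let $E_{\rm out}$ collect the values of these blocks at their outflow ends.

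The change of unknown $w\mapsto E^{-1}w$ replaces $Q$ by $Q^0=QE_{\rm out}$. It replaces $\Sigma$ by a matrix $\Sigma^1$ with no entries between identical speeds. Dropping $\Sigma^1$ gives the *principal system*.

Let $\Phi_T$ and $\Phi^0_T$ map a control on $(0,T)$ to the state reached from rest, for the full and the principal system respectively. The next lemma follows the perturbation argument of [3], [6].

**Lemma 13.** *The operator $\Phi_T-\Phi_T^0$ is compact.*

*Proof.* Let $\bar w$ solve the principal system with input $U$. Let $\Xi_tU$ be the state at time $t$ of the principal system with zero data and source $\Sigma^1\bar w$.

Each value of $\Xi_tU$ is a sum of a bounded number of integrals of terms $\Sigma^1_{kl}\,\bar w_{{\rm in},l}(t'-\theta_l(x))$ along characteristics of the $k$-th equation. Along such a curve, the argument of $\bar w_{{\rm in},l}$ has derivative $1-\lambda_k/\lambda_l$. Suppose first that $\Sigma^1_{kl}$ vanishes where $|\lambda_k-\lambda_l|<\delta$. A change of variable then shows that $\Xi_t$ is bounded from $L^2$ to $L^\infty$, so it is Hilbert–Schmidt into $X$. The trace bounds give $\|\Xi_t\|\le C\|\Sigma^1\|_{L^2}$. Letting $\delta\to0$ shows that $\Xi_t$ is compact in general.

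Finally,

$$\|w(t)-\bar w(t)\|\le\|\Xi_tU\|+C\int_0^t\|w-\bar w\|\,dt'.$$

If $U_k\to0$ weakly, Gronwall's lemma and dominated convergence give $(\Phi_T-\Phi^0_T)U_k\to0$. ∎

### B. A min–max formula

A *pulse* is a pair $(i,\theta)$ with $0\le\theta<\tau_i$. It stands for a Dirac mass of age $\theta$ in the $i$-th component. Let $\mathcal X$ be the space of finite linear combinations of pulses, in which the pulses are orthonormal.

Define a semigroup $S_t$ on $\mathcal X$ as follows. Ages increase at unit rate, and a pulse $(i,\theta)$ that reaches the age $\tau_i$ is replaced by $\sum_kQ^0_{ki}\,(k,0)$. Put

$$\mathbf b_j=\sum_iB_{ij}\,(i,0),\qquad \mathcal R_T=\operatorname{span}\{S_t\mathbf b_j:\ 0\le t<T,\ 1\le j\le r\}.$$

Then $\Phi^0_TU=\sum_j\int_0^TU_j(T-t)S_t\mathbf b_j\,dt$. Define

$$T^\flat=\sup\{T:\ \text{some nonzero }\phi\in\mathcal X\text{ is orthogonal to }\mathcal R_T\},$$

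$$T^\sharp=\inf\{T>0:\ S_T\mathbf b_j\in\mathcal R_T\text{ for all }j\}.$$

**Theorem 3.** *If $T_*<\infty$, then $T_*=T^\flat=T^\sharp$.*

Thus $T_*$ does not depend on $\Sigma^1$, as long as it is finite. Moreover, every strict upper or lower bound for $T_*$ has a certificate consisting of finitely many linear equations.

*Proof. Step 1: $T^\flat\le T_*$.* Let $\phi\ne0$ be orthogonal to $\mathcal R_T$. Let $\phi^\eta$ be obtained by adding a small $\eta>0$ to all its ages. The product $\langle\phi^\eta,S_t\mathbf b_j\rangle$ equals $\langle\phi,S_{t-\eta}\mathbf b_j\rangle$ if $t\ge\eta$, and $0$ otherwise. So $\phi^\eta$ is also orthogonal to $\mathcal R_T$.

For small $\delta$, the functions $\int_0^\delta g(\eta)\phi^\eta d\eta$, with $g\in L^2$, form an infinite-dimensional space that annihilates $\operatorname{ran}\Phi^0_T$. By Lemma 13, $\Phi_T$ is not onto.

*Step 2: $T^\sharp\le T^\flat$.* Fix $T>T^\flat$ and $\epsilon>0$. Let $\Gamma\simeq\mathbb Z^d$ be a finitely generated dense subgroup of $\mathbb R$ that contains all the $\tau_i$. Let $|\gamma|_\Gamma$ be the maximum norm of the coordinates of $\gamma$.

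For large $R$, a fixed bounded interval contains between $cR^{d-1}$ and $CR^{d-1}$ elements with $|\gamma|_\Gamma\le R$. For a long interval, this follows by fixing $d-1$ coordinates. A long interval is covered by finitely many $\Gamma$-translates of any given one, which gives the general case.

Let $\mathcal X^R$ be spanned by the pulses with $\theta\in\Gamma$ and $|\theta|_\Gamma\le R$. Its dimension is $O(R^{d-1})$. If a pulse of age $\theta$ occurs in $S_t\mathbf b_j$ with $t\le T+\epsilon$, then $t-\theta$ is a sum of a bounded number of transport times. So $t-\theta\in\Gamma$ and $|t-\theta|_\Gamma\le R_0$, for a fixed $R_0$.

Since $T>T^\flat$, the orthogonal projection of $\mathcal R_T$ onto $\mathcal X^R$ is surjective. Only the generators with $t\in\Gamma$ and $|t|_\Gamma\le R+R_0$ contribute to it, and they lie in $\mathcal X^{R+2R_0}$. Hence the codimension of $\mathcal R_T\cap\mathcal X^{R+2R_0}$ in $\mathcal X^{R+2R_0}$ is at most

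$$\dim\mathcal X^{R+2R_0}-\dim\mathcal X^R.$$

By the pigeonhole principle, this is $O(R^{d-2})$ along some sequence $R\to\infty$.

Fix $j$. The space $\mathcal X^{R+2R_0}$ contains $S_t\mathbf b_j$ for at least $cR^{d-1}$ values of $t\in[T,T+\epsilon]$. For a suitable $R$, these vectors are linearly dependent modulo $\mathcal R_T$. The largest $t$ in such a relation satisfies $S_t\mathbf b_j\in\mathcal R_t$. Applying $S_{T+\epsilon-t}$ gives $S_{T+\epsilon}\mathbf b_j\in\mathcal R_{T+\epsilon}$. So $T^\sharp\le T+\epsilon$.

*Step 3: $T_*\le T^\sharp$.* We have $\operatorname{ran}\Phi_{t+\eta}=\operatorname{ran}\Phi_\eta+e^{\eta A}\operatorname{ran}\Phi_t$. So if these ranges agree at two different times, they are constant from then on. The same holds for $\Phi^0_t$.

Suppose that $S_T\mathbf b_j\in\mathcal R_T$ for all $j$. These relations involve finitely many times, all at most $T-\eta$ for some $\eta>0$. Apply $S_t$, for $0<t<\eta$, and integrate against $L^2$ functions. This gives $\operatorname{ran}\Phi^0_{T+\eta}=\operatorname{ran}\Phi^0_T$, so $\operatorname{ran}\Phi^0_t$ is constant for $t\ge T$.

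Since $\Phi_t$ is onto for large $t$, Lemma 13 shows that this constant range has finite codimension. By Lemma 13 again, so does $\operatorname{ran}\Phi_t$ for every $t\ge T$. This codimension is a nonincreasing integer, so it is constant on some subinterval of $(T,T+\epsilon)$. The range is constant from then on, and thus equals $X$. Hence $T_*\le T+\epsilon$. ∎

## VII. An example

Take three rightward equations with constant speeds and two inputs:

$$(\tau_1,\tau_2,\tau_3)=(\sqrt2,\ 6/5,\ 1),\qquad Q=\operatorname{diag}(q_i),\qquad B=\begin{pmatrix}1&0\\0&1\\-1&-1\end{pmatrix}.$$

Here $q_i=e^{\sigma_i\tau_i}$ with distinct $\sigma_i$, and $\Sigma$ has zero diagonal.

For $\Sigma=0$, an adjoint solution is a triple of functions with $f_i(t+\tau_i)=q_if_i(t)$. The observations are $g_i=f_i-f_3$ for $i=1,2$, and

$$g_i(t+1)-q_3g_i(t)=f_i(t+1)-q_3f_i(t).$$

Since $e^{-\sigma_it}f_i$ is periodic, translation by $1$ acts on $f_i$ as $e^{\sigma_i}$ times an isometry. As $e^{\sigma_i}\ne q_3$, the $f_i$ are recovered boundedly from the observations. The system is thus exactly controllable for $\Sigma=0$, and also for small $\Sigma$.

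We now compute $T^\flat$. For $\phi\in\mathcal X$, put $f_i(t)=\langle\phi,S_t(i,0)\rangle$. Orthogonality to $\mathcal R_T$ means that $f_1=f_2=f_3$ on $[0,T)$. For $1<T<2$, this holds for $\phi=\sum_i(i,T-1)$.

For $T=2$, let $f$ be the common function, and put $\epsilon_i=\tau_i-1$. Then $q_3f(t+\epsilon_i)=q_if(t)$ whenever $t$ and $t+\epsilon_i$ lie in $[0,1)$. Since $\epsilon_1+\epsilon_2<1$, each $t\in[0,1)$ can be moved to $t+\epsilon_1$ or to $t-\epsilon_2$ inside $[0,1)$. These moves never return to a previous point, because $\epsilon_1/\epsilon_2$ is irrational. As $f$ has finite support, it vanishes on $[0,1)$, and hence on $[0,2)$. So $\phi=0$.

Therefore $T_*=2$ for every such $\Sigma$ that leaves the system exactly controllable. A static feedback brings it to rest in any larger time. This value is twice the shortest transport time, and is not a sum of distinct transport times.

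## VIII. Concluding remarks

For exactly controllable hyperbolic systems, open-loop control, static feedback and transformation to uncoupled transport equations all have the same infimal time, whatever the boundary actuation. The strict inequality $T>T_*$ cannot be removed. Indeed, [5, Theorem 1] contains systems for which $T_*$ is finite by [6], but which are not null controllable at time $T_*$.

The results do not cover the case $\operatorname{rank}[Q\ B]<N$, where exact controllability fails. The design of [1] does apply in that case when one boundary is fully actuated.

The proof of Theorem 1 uses compactness and gives no numerical scheme. The transformation is not claimed to be of Volterra type. The feedback has the form $K_0w_{\rm out}+\int_0^1k(x)w_x\,dx$ with $k\in L^2$, and we do not know whether point values and integrals of $w$ always suffice. Its robustness to errors in the speeds also remains to be studied.

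## References

[1] J. Auriol and F. Di Meglio, Minimum time control of heterodirectional linear coupled hyperbolic PDEs, *Automatica* 71 (2016); arXiv:1510.04424.

[2] G. Bastin and J.-M. Coron, *Stability and Boundary Stabilization of 1-D Hyperbolic Systems*, Birkhäuser, 2016.

[3] D. L. Russell, Controllability and stabilizability theory for linear partial differential equations: recent progress and open questions, *SIAM Rev.* 20 (1978).

[4] T. Li and B. Rao, Strong (weak) exact controllability and strong (weak) exact observability for quasilinear hyperbolic systems, *Chin. Ann. Math. Ser. B* 31 (2010).

[5] J.-M. Coron and H.-M. Nguyen, Optimal time for the controllability of linear hyperbolic systems in one dimensional space, *SIAM J. Control Optim.* 57 (2019); arXiv:1805.01144.

[6] L. Hu and G. Olive, Minimal time for the exact controllability of one-dimensional first-order linear hyperbolic systems by one-sided boundary controls, *J. Math. Pures Appl.* 148 (2021).

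[7] L. Hu and G. Olive, Control of 1D first-order linear hyperbolic systems: a brief survey, arXiv:2610.00139.

[8] Y. Chitour, G. Mazanti and M. Sigalotti, Approximate and exact controllability of linear difference equations, arXiv:1708.06175.

[9] Y. Chitour, S. Fueyo, G. Mazanti and M. Sigalotti, Approximate and exact controllability criteria for linear one-dimensional hyperbolic systems, arXiv:2310.04088.

[10] L. Hu, F. Di Meglio, R. Vazquez and M. Krstic, Control of homodirectional and general heterodirectional linear coupled hyperbolic PDEs, arXiv:1504.07491.

[11] J.-M. Coron, L. Hu and G. Olive, Finite-time boundary stabilization of general linear hyperbolic balance laws via Fredholm backstepping transformation, *Automatica* 84 (2017).

[12] D. L. Russell, Canonical forms and spectral determination for a class of hyperbolic distributed parameter control systems, *J. Math. Anal. Appl.* 62 (1978).

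[13] S. Ecklebe and F. Woittennek, On the controller form for linear hyperbolic MIMO systems with dynamic boundary conditions, arXiv:2511.13546.

[14] A. Hayat and E. Loko, Rapid stabilization of general linear systems with F-equivalence, arXiv:2603.04031.

[15] A. Braun, J. Auriol and L. Brivadis, Stabilization of 1D linear hyperbolic balance laws by integral difference control and application to networks stabilization, arXiv:2607.21060.

[16] P. A. Fuhrmann and J. C. Willems, Factorization indices at infinity for rational matrix functions, *Integral Equations Operator Theory* 2 (1979).

[17] A. Böttcher, Yu. I. Karlovich and I. M. Spitkovsky, *Convolution Operators and Factorization of Almost Periodic Matrix Functions*, Birkhäuser, 2002.

[18] A. Beurling, *Collected Works*, vol. 2, Birkhäuser, 1989.

[19] N. Lev and J. Ortega-Cerdà, Equidistribution estimates for Fekete points on complex manifolds, arXiv:1210.8059.

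[20] K. Gröchenig, A. Haimi, J. Ortega-Cerdà and J. L. Romero, Strict density inequalities for sampling and interpolation in weighted spaces of holomorphic functions, arXiv:1808.02703.

[21] P. D. Lax, Translation invariant spaces, *Acta Math.* 101 (1959).

[22] R. Mennicken and M. Möller, *Non-Self-Adjoint Boundary Eigenvalue Problems*, North-Holland, 2003.

[23] L. Carleson, Interpolations by bounded analytic functions and the corona problem, *Ann. of Math.* 76 (1962).

[24] M. Heymann, Comments on "On pole assignment in multi-input controllable linear systems", *IEEE Trans. Automat. Control* 13 (1968).
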